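\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\hgt}{ht}

\title[Dynamical cancellation of polynomials]
{A Short Proof of Dynamical Cancellation for Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical cancellation, polynomial semigroups, invariant curves, rational points}
\subjclass[2020]{37P55, 14G05}

\begin{document}

\begin{abstract}
Zhong characterized the finite sets $S$ of polynomials over a number field $K$
with the following property: apart from finitely many pairs, two points of
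$\PP^1(K)$ that are identified by a composition of maps from $S$ are already
identified by the first $N$ of those maps. We give a short proof of this theorem
by examining the curves $F(X)=F(Y)$ at infinity. Its only deep ingredient is
Faltings' theorem. The proof also shows that $N$ can be chosen to depend only on
$\#S$ and $[K:\Q]$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a surjective endomorphism $f$ of a projective variety over a number
field $K$, and a subvariety $Y$ with $f(Y)\subseteq Y$. The Preimages Question of
Matsuzawa, Meng, Shibata and Zhang \cite[Question 8.4(1)]{MMSZ} asks whether the
increasing sequence of sets $(f^{-n}(Y))(K)$ is eventually constant. Bell,
Matsuzawa and Satriano \cite{BMS} showed that it is when $f$ is \'etale. For later
progress, see \cite{MS,Zh2}.

When $f=(g,g)$ and $Y$ is the diagonal, the question is one of cancellation: if
some iterate of $g$ identifies two $K$-points, must an iterate of bounded order
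do so? For self-maps of curves this was proved in \cite{BMS} by $p$-adic methods.
That paper also treats compositions of several polynomials.

Write $P_r(x)=x^r$, and let $T_r$ be the Chebyshev polynomial, normalized by
$T_r(t+1/t)=t^r+t^{-r}$. Given a set $S$ of polynomials, a \emph{word of length}
$k\geq1$ is a composition $\phi_k\circ\dots\circ\phi_1$ with all $\phi_i\in S$.

\begin{thm}[\cite{BMS}, as quoted in {\cite[Theorem 1.1]{Zh}}]
Let $S\subset K[x]$ be a finite set of polynomials of degree at least two. Assume
that no indecomposable factor over $\overline K$ of a member of $S$ is linearly
related to a power map or to a Chebyshev polynomial of odd degree. Then, with
finitely many exceptional pairs, two points of $\PP^1(K)$ that are identified by
a word of length at least two are identified by its first two maps.
\end{thm}

Some hypothesis is needed. For $S=\{x^2,x^3\}$, the points $a$ and $-a$ stay
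distinct under any number of cubings and are then identified by one squaring.
Zhong found all obstructions of this kind. Our purpose is to give a simpler proof
of that result, which reads as follows.

\begin{thm}[Zhong {\cite[Theorem 1.2]{Zh}}]\label{main}
Let $S\subset K[x]$ be a finite set of polynomials of degree at least two. There
are a positive integer $N$ and a finite set $Z\subset\PP^1(K)^2$ for which the
implication
\begin{equation}\label{cancel}
\begin{aligned}
&\phi_k\circ\dots\circ\phi_1(a)=\phi_k\circ\dots\circ\phi_1(b)\\
&\qquad\Longrightarrow\quad
\phi_N\circ\dots\circ\phi_1(a)=\phi_N\circ\dots\circ\phi_1(b)
\end{aligned}
\end{equation}
holds for all $k>N$, all $\phi_1,\dots,\phi_k\in S$ and all
$(a,b)\in\PP^1(K)^2\setminus Z$, except when there are words $h_1,h_2$ of length
at most $N$, a polynomial $l(x)=ux+v$ with $u\in\C^*$ and $v\in\C$, and an integer
$d\geq2$ satisfying one of the conditions below. Here $r=\deg h_1$, and $P,Q$
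denote complex polynomials.
\begin{enumerate}
\item $h_2\circ l=P\circ P_d$ and $l^{-1}\circ h_1\circ l(x)=xQ(x^d)$, with $u=1$,
$v\in K$, and a primitive $d$-th root of unity in $K$.
\item $h_2\circ l=P\circ P_d$ and $l^{-1}\circ h_1\circ l=P_r$, with $d\mid r-1$,
$v\in K$, and a primitive $d$-th root of unity in $K$.
\item $h_2\circ l=P\circ T_d$ and $l^{-1}\circ h_1\circ l=\pm T_r$, with
$r\equiv\pm1\pmod d$, and either
\begin{enumerate}
\item $d=2$ and $v\in K$; or
\item $d>2$ and, for some primitive $d$-th root of unity $\epsilon$, the conic
$\Gamma_\epsilon$ given by
\[
X^2-\tau XY+Y^2+(\tau-2)v(X+Y)+(2-\tau)v^2+(\epsilon-1/\epsilon)^2u^2=0,
\]
where $\tau=\epsilon+1/\epsilon$, is defined over $K$ and has a $K$-point. For
even $r$, this condition on $\Gamma_\epsilon$ is equivalent to $u,v,\tau\in K$.
\end{enumerate}
\end{enumerate}
Conversely, if $h_1,h_2,l$ satisfy one of $(1)$--$(3)$, then for each $j\geq0$
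infinitely many $(a,b)\in K^2$ satisfy
\begin{equation}\label{violate}
h_2\circ h_1^{\circ j}(a)=h_2\circ h_1^{\circ j}(b),
\qquad h_1^{\circ j}(a)\neq h_1^{\circ j}(b).
\end{equation}
\end{thm}

By \eqref{violate}, each of $(1)$--$(3)$ rules out \eqref{cancel} for every choice
of $N$ and $Z$, so the theorem is a necessary and sufficient criterion.

\begin{rmk}
We have corrected a misprint in the conjugation in $(2)$. We have also made
explicit two conventions that are implicit in \cite{Zh}: words are nonempty, and
the conic in $(3)$(b) is defined over $K$. The second costs no generality, as
Remark \ref{reading} shows.
\end{rmk}

The proof in \cite{Zh} has three substantial inputs. The first is a finiteness
result from \cite[Section 5]{BMS} for the curves with infinitely many $K$-points
that some word maps to the diagonal. It rests on decompositions into
indecomposable polynomials, genus estimates, Faltings' theorem and canonical
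heights of curves. The second is the classification of the invariant curves of
$(h,h)$, due to Medvedev and Scanlon \cite{MeS} (see also \cite{Pak}). The third
is the Mordell--Lang theorem for tori \cite{Voj}, which is used in the power and
Chebyshev cases.

Of all this we keep only Faltings' theorem. The curves $F(X)=F(Y)$ cross the line
at infinity transversally, and two short arguments exploit this. By
Riemann--Hurwitz, any two maps from $S$ turn a component of genus at most one into
a line or a conic. By B\'ezout, that line or conic is determined by one of its
slopes at infinity and by the next three maps. The pigeonhole principle then gives
an invariant line or conic, and comparing coefficients finishes the proof. The
count also gives a value of $N$ that does not involve the degrees or the
coefficients of the members of $S$ (Corollary \ref{explicit}).

The overall plan, which is to follow $(a,b)$ along a chain of curves until one
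repeats, is Zhong's, and so is the argument for the converse. The use of genus
estimates with Faltings' theorem to produce a finite exceptional set comes from
\cite{BMS}, and Lemma \ref{genus} takes the place of the estimates in
\cite[Section 4]{BMS}. Expansion at infinity is a classical tool for curves with
separated variables. Much finer results on their quadratic and rational
components are due to Bilu \cite{Bil} and to Avanzi and Zannier \cite{AZ}, but we
do not need them. The step that replaces the height theory of curves is
Lemma \ref{rigid}.

\section{Preliminary Lemmas}

Fix an embedding $K\subset\C$. A \emph{curve} is an irreducible closed curve $C$
in the plane $\C^2$ with coordinates $X,Y$. Its genus is that of its smooth
projective model, and $C(K)=C\cap K^2$. We let a nonconstant polynomial $g$ act on
$\C^2$ by $(X,Y)\mapsto(g(X),g(Y))$. This map is finite, so $g(C)$ is again a
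curve. Let $\Delta$ be the diagonal, and for nonconstant $F\in\C[x]$ put
\[
W_F=\{(X,Y)\in\C^2: F(X)=F(Y)\}.
\]
Thus $C\subseteq W_{G\circ g}$ if and only if $g(C)\subseteq W_G$.

We use two arithmetic facts.
\begin{itemize}
\item[(A)] \emph{If $C(K)$ is infinite, then $C$ is defined over $K$ and has genus
at most one.} Indeed, the polynomials of degree at most $\deg C$ that vanish on
$C(K)$ form a one-dimensional space, cut out by linear equations over $K$. The
bound on the genus is then Faltings' theorem \cite{Fal}.
\item[(B)] \emph{The logarithmic Weil height satisfies
$\hgt(\phi(a))=\deg\phi\cdot\hgt(a)+O_\phi(1)$ for nonconstant $\phi\in K[x]$, and
every subset of $K$ of bounded height is finite} \cite[Section B.2]{HS}.
\end{itemize}

\begin{lem}\label{infinity}
A curve $C\subseteq W_F$ of degree $n$ has exactly $n$ points at infinity in
$\PP^2$. Each is a smooth point $[1:\zeta:0]$ with $\zeta$ a root of unity. Near
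it, $1/X$ is a local parameter on $C$ and $Y=\zeta X+O(1)$.
\end{lem}

\begin{proof}
The equation $q$ of $C$ divides $F(Y)-F(X)$, so its leading form $q_n$ divides
$Y^{\deg F}-X^{\deg F}$. Hence $q_n(1,w)$ has $n$ simple roots $\zeta$, all of
them roots of unity. In the chart $z=1/X$, $w=Y/X$, the equation of $C$ is
congruent to $q_n(1,w)$ modulo $z$. By the implicit function theorem, $C$ is the
graph of a holomorphic function $w=\zeta+O(z)$ near $(0,\zeta)$.
\end{proof}

We call these numbers $\zeta$ the \emph{slopes} of $C$. If $C$ is defined over
$K$, they have degree at most $n$ over $K$, being roots of $q_n(1,w)$.

\begin{lem}\label{genus}
Let $C\subseteq W_{G\circ g}$ be a curve of genus at most one. If $\deg g\geq4$,
then $g(C)$ has degree at most two.
\end{lem}

\begin{proof}
Put $e=\deg g$ and $n=\deg g(C)$, and let $\delta$ be the degree of the map that
$g$ induces between the smooth projective models of $C$ and $g(C)$. Lemma
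\ref{infinity} applies to both curves. Only points at infinity of $C$ can lie over
the $n$ points at infinity of $g(C)$. Each has ramification index $e$, because the
local parameter $1/X$ pulls back to $1/g(X)$. The Riemann--Hurwitz formula gives
\[
0\geq 2\operatorname{genus}(C)-2\geq-2\delta+n\delta(1-1/e).
\]
So $n\leq 2e/(e-1)<3$.
\end{proof}

\begin{lem}\label{rigid}
Let $C_1\subseteq W_{G_1\circ g}$ and $C_2\subseteq W_{G_2\circ g}$ be curves of
degree at most two with a common slope $\zeta$. If $\deg g\geq5$, then $C_1=C_2$.
\end{lem}

\begin{proof}
Put $e=\deg g$, and let $Y=y_i(X)$ be the branch of $C_i$ at $[1:\zeta:0]$. As
$X\to\infty$, the point $(g(X),g(y_i))$ of $g(C_i)\subseteq W_{G_i}$ tends to
$[1:\zeta^e:0]$. By Lemma \ref{infinity} for $g(C_i)$,
\[
g(y_i)=\zeta^eg(X)+O(1)\qquad(i=1,2).
\]
Hence $g(y_1)-g(y_2)=O(1)$. On the other hand $y_1\sim y_2\sim\zeta X$, so if $c$
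is the leading coefficient of $g$, then
\[
g(y_1)-g(y_2)=(y_1-y_2)\bigl(ce\zeta^{e-1}X^{e-1}+O(X^{e-2})\bigr).
\]
Therefore $y_1/X-y_2/X=O(X^{-e})$. In the chart $z=1/X$, $w=Y/X$, the two curves
are thus graphs that agree modulo $z^e$. Their intersection multiplicity at
$[1:\zeta:0]$ is at least $e>4$, and B\'ezout's theorem forces $C_1=C_2$.
\end{proof}

Finally, we record the parametrization of the conic in $(3)$(b).

\begin{lem}\label{conic}
Let $l(x)=ux+v$ with $u\neq0$, and let $\epsilon\neq\pm1$ be a root of unity. Then
$\Gamma_\epsilon$ is a smooth conic, and it is the image of $\C^*$ under
\[
\gamma(t)=\bigl(l(t+1/t),\ l(\epsilon t+1/(\epsilon t))\bigr).
\]
It is defined over $K$ if and only if $\tau,v,u^2\in K$.
\end{lem}

\begin{proof}
Substituting $X=l(x)$ and $Y=l(y)$ turns its equation into
\[
(y-x/\epsilon)(y-\epsilon x)=-(\epsilon-1/\epsilon)^2.
\]
Setting the first factor equal to $(\epsilon-1/\epsilon)t$ gives the
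parametrization. The last assertion can be read off from the coefficients of the
original equation, since $(\epsilon-1/\epsilon)^2=\tau^2-4\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin by choosing $N$ and $Z$. Let $\Omega$ be the finite set of roots of unity
of degree at most two over $K$, and fix any integer
\begin{equation}\label{N}
N\geq\#\Omega\cdot(\#S)^3+5.
\end{equation}
The sets $W_F$, for $F$ a word of length $N$, have finitely many irreducible
components in all. Let $Z_0$ be the union of the sets $C(K)$ over those components
$C$ for which $C(K)$ is finite. Let $Z$ be the set of points of $K^2$ that some
word maps into $Z_0$.

The set $Z$ is finite. Indeed, by (B) there is a constant $c$, larger than the
height of every coordinate of a point of $Z_0$, such that
$\hgt(\phi(a))\geq\hgt(a)$ whenever $\phi\in S$ and $\hgt(a)\geq c$. Both
coordinates of a point of $Z$ then have height less than $c$.

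\subsection{Producing an invariant line or conic}

\begin{claim}\label{claim}
If \eqref{cancel} fails for some $(a,b)\notin Z$, then there are words $h_1,h_2$
of length at most $N$ and a curve $C\neq\Delta$ such that
\[
\deg C\leq2,\qquad C(K)\text{ is infinite},\qquad h_1(C)=C,\qquad
C\subseteq W_{h_2}.
\]
\end{claim}

\begin{proof}
Since $a\neq b$ and a polynomial identifies $\infty$ with no other point, we have
$a,b\in K$. Shorten the word so that $k$ is the first step at which $a$ and $b$
are identified. We still have $k>N$. Write $\psi_i=\phi_{k-N+i}$, for
$1\leq i\leq N$, for the last $N$ maps, and let $p$ be the image of $(a,b)$ under
the first $k-N$ maps.

Choose a component $C_0$ of $W_{\psi_N\circ\dots\circ\psi_1}$ through $p$. As
$p\notin Z_0$, the set $C_0(K)$ is infinite. For $1\leq i<N$ put
$C_i=\psi_i(C_{i-1})$. Then $C_i(K)$ is infinite and
\[
C_i\subseteq W_{\psi_N\circ\dots\circ\psi_{i+1}}.
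\]
Also $C_i\neq\Delta$ by the minimality of $k$.

Let $2\leq i\leq N-3$. By (A) and Lemma \ref{genus}, applied to $C_0$ and
$g=\psi_i\circ\dots\circ\psi_1$, we have $\deg C_i\leq2$. By (A) again, $C_i$ is
defined over $K$, so it has a slope $\zeta_i\in\Omega$. Consider the $N-4$ tuples
\[
(\zeta_i,\psi_{i+1},\psi_{i+2},\psi_{i+3})\in\Omega\times S^3.
\]
By \eqref{N} two of them coincide, say those with indices $i<j$. Lemma
\ref{rigid}, applied with $g=\psi_{i+3}\circ\psi_{i+2}\circ\psi_{i+1}$, gives
$C_i=C_j$. Take $C=C_i$, $h_1=\psi_j\circ\dots\circ\psi_{i+1}$ and
$h_2=\psi_N\circ\dots\circ\psi_{j+1}$.
\end{proof}

\subsection{Deducing conditions $(1)$--$(3)$}

Let $C,h_1,h_2$ be as in Claim \ref{claim}. By (A), $C$ is defined over $K$. We
show that a line leads to $(1)$ and a conic to $(3)$(b).

\subsubsection*{Case 1: $C$ is a line}
By Lemma \ref{infinity}, $C$ has an equation $Y=\epsilon X+c$ with
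$\epsilon,c\in K$ and $\epsilon$ a root of unity, say of order $d$. If
$\epsilon=1$, then $c\neq0$ and $h_2(x+c)=h_2(x)$, which is impossible. So
$d\geq2$. Put $v=c/(1-\epsilon)\in K$ and $l(x)=x+v$, so that $C$ consists of the
points $(l(x),l(\epsilon x))$. For $G=h_2\circ l$ and $H=l^{-1}\circ h_1\circ l$,
the relations $C\subseteq W_{h_2}$ and $h_1(C)=C$ say that
\begin{equation}\label{line}
G(\epsilon x)=G(x),\qquad H(\epsilon x)=\epsilon H(x).
\end{equation}
Hence $G=P\circ P_d$ and $H(x)=xQ(x^d)$, which is $(1)$.

\subsubsection*{Case 2: $C$ is a conic}
Let $\epsilon\neq\epsilon'$ be its slopes. Its equation can be written as
$(Y-\epsilon'X-c')(Y-\epsilon X-c)=\kappa$ with $\kappa\neq0$. Taking the first
factor as a coordinate $t$, we get an isomorphism $\C^*\to C$ of the form
\[
t\longmapsto(\alpha t+\beta/t+v,\ \epsilon\alpha t+\epsilon'\beta/t+v'),
\qquad\alpha\beta\neq0.
\]
Rescale $t$ so that $\alpha=\beta$, call this common value $u$, and put
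$l(x)=ux+v$. Then $l^{-1}(C)$ is parametrized by
$(t+1/t,\ \epsilon t+\epsilon'/t+\mu)$ for a constant $\mu$.

The polynomial $H=l^{-1}\circ h_1\circ l$, of degree $r\geq2$, maps $l^{-1}(C)$ to
itself. It therefore induces a morphism $\C^*\to\C^*$, which must have the form
$t\mapsto\lambda t^m$. The first coordinate gives
\[
H(t+1/t)=\lambda t^m+\lambda^{-1}t^{-m}.
\]
So $m=\pm r$, and the symmetry $t\mapsto1/t$ shows that $\lambda=\pm1$. Thus
$H=\lambda T_r$. The second coordinate now gives
\[
T_r(\epsilon t+\epsilon'/t+\mu)=\epsilon t^m+\epsilon't^{-m}+\lambda\mu.
\]
Since $T_r(x)=x^r-rx^{r-2}+\cdots$, comparing the coefficients of $t^{r-1}$, then
$t^{r-2}$, then $t^r$ yields
\[
\mu=0,\qquad\epsilon\epsilon'=1,\qquad\epsilon^r=\epsilon^{\pm1}.
\]
The order $d$ of $\epsilon$ therefore satisfies $r\equiv\pm1\pmod d$, and $d>2$
because $\epsilon\neq\epsilon'$. By Lemma \ref{conic}, $C=\Gamma_\epsilon$, so
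this conic is defined over $K$ and has a $K$-point.

Finally, $C\subseteq W_{h_2}$ says that the Laurent polynomial $h_2(l(t+1/t))$ is
invariant under $t\mapsto\epsilon t$. It is also invariant under $t\mapsto1/t$, so
it is a polynomial in $t^d+t^{-d}=T_d(t+1/t)$. Hence $h_2\circ l=P\circ T_d$, and
$(3)$(b) holds.

\smallskip
It remains to check the equivalence stated in $(3)$(b) for even $r$. If
$\Gamma_\epsilon$ is defined over $K$, then $\tau,v,u^2\in K$. The leading
coefficient $\pm u^{1-r}$ of $h_1$ also lies in $K$, and $r-1$ is odd, so
$u\in K$. Conversely, if $u,v,\tau\in K$, then $\Gamma_\epsilon$ is defined over
$K$ and contains the $K$-point $\gamma(1)=(2u+v,\tau u+v)$.

\subsection{The converse}

Suppose that one of $(1)$--$(3)$ holds. It suffices to find a curve $C\neq\Delta$
with $C(K)$ infinite, $h_1(C)\subseteq C$ and $C\subseteq W_{h_2}$. Indeed,
$C\cap\Delta$ is then finite, and so is its preimage under $h_1^{\circ j}$. Every
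point of $C(K)$ outside that preimage satisfies \eqref{violate}.

In cases $(1)$, $(2)$ and $(3)$(a), let $\epsilon\in K$ be a primitive $d$-th root
of unity. Then $G=h_2\circ l$ and $H=l^{-1}\circ h_1\circ l$ satisfy \eqref{line}.
(In $(3)$(a) we have $\epsilon=-1$, the polynomial $T_2$ is even, and $T_r$ is odd
because $r$ is odd.) So the line $Y-v=\epsilon(X-v)$, which consists of the points
$(l(x),l(\epsilon x))$, has the required properties.

In case $(3)$(b) take $C=\Gamma_\epsilon$. A smooth conic over $K$ with one
$K$-point has infinitely many. Write $l^{-1}\circ h_1\circ l=\lambda T_r$ with
$\lambda=\pm1$, and choose $m=\pm r$ with $m\equiv1\pmod d$. Then $h_1$ sends
$\gamma(t)$ to $\gamma(\lambda t^m)$, and $h_2$ takes the value $P(t^d+t^{-d})$ at
both coordinates of $\gamma(t)$. This completes the proof of Theorem
\ref{main}.\qed

\begin{rmk}\label{reading}
One could read $(3)$(b) as asking only that $\Gamma_\epsilon$ contain a point of
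$K^2$, without being defined over $K$. The converse remains true under this
reading, because $(3)$ then holds as we have stated it, with $d$ replaced by a
prime divisor $p$ of $d$.

To see this, note that $T_d=T_{d/p}\circ T_p$, so the identities and the
congruence in $(3)$ persist. With $D=\deg h_2$, the polynomial $h_2\in K[x]$ is a
constant multiple of $(x-v)^D-Du^2(x-v)^{D-2}+\cdots$, so $v,u^2\in K$. If $d$ is
even, take $p=2$. If $d$ is odd, then $l\circ T_{d/p}\circ l^{-1}$ lies in $K[x]$
and maps $\Gamma_\epsilon$ to $\Gamma_{\epsilon^{d/p}}$. So we may assume that
$d=p$ is an odd prime, and we must show that $\tau\in K$.

Let $\gamma(t)\in K^2$. Then $t^2+t^{-2}$ and $(\epsilon t)^2+(\epsilon t)^{-2}$
lie in $K$, so any $\sigma\in\operatorname{Aut}(\C/K)$ fixes or inverts each of
$t^2$ and $\epsilon^2t^2$. If it does the same to both, it fixes or inverts
$\epsilon^2$. Otherwise $\sigma(\epsilon^2)=(\epsilon^2t^4)^{\pm1}$, so $t^4$ and
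$\epsilon^4t^4$ are distinct $p$-th roots of unity, and one of them is primitive.
Either way $\sigma$ fixes or inverts a primitive $p$-th root of unity, and hence
fixes $\tau$.

The equivalence for even $r$, however, does require the conic to be defined over
$K$. For $K=\Q(\sqrt5)$, $l(x)=x$, $h_1=T_{14}$, $h_2=T_{15}$ and $d=15$, the point
$\gamma(\epsilon^9)$ lies in $K^2$ although $\tau\notin K$.
\end{rmk}

\section{An Explicit Value of $N$ in Theorem \ref{main}}

The set $Z$ comes from Faltings' theorem, and we do not determine it effectively.
In \cite[Corollary 4.1]{Zh}, the integer $N$ is made computable by counting curves
of bounded degree and height, with bounds that depend on the polynomials in $S$.
The proof above gives a uniform value directly.

\begin{cor}\label{explicit}
Theorem \ref{main} holds with
\[
N=16\,[K:\Q]^3(\#S)^3+5.
\]
For $K=\Q$ it holds with $N=8(\#S)^3+5$.
\end{cor}

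\begin{proof}
Section \ref{proof} applies to any $N$ satisfying \eqref{N}, so it is enough to
bound $\#\Omega$. Put $D=[K:\Q]$, and let $\varphi$ be Euler's function. If an
element of $\Omega$ has order $n$, then $\sqrt{n/2}\leq\varphi(n)\leq2D$. So there
are at most $8D^2$ possible orders, and each contributes at most $2D$ elements.
Hence $\#\Omega\leq16D^3$. For $K=\Q$ the orders are $1,2,3,4,6$, and
$\#\Omega=8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
R.~M. Avanzi and U.~Zannier, \emph{The equation $f(X)=f(Y)$ in rational functions
$X=X(t)$, $Y=Y(t)$}, Compositio Math. \textbf{139} (2003), 263--295.

\bibitem{BMS}
J.~P. Bell, Y.~Matsuzawa and M.~Satriano, \emph{On dynamical cancellation},
Int. Math. Res. Not. IMRN (2023); arXiv:2106.11544.

\bibitem{Bil}
Yu.~Bilu, \emph{Quadratic factors of $f(x)-g(y)$}, Acta Arith. \textbf{90} (1999),
341--355.

\bibitem{Fal}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
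Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{HS}
M.~Hindry and J.~H. Silverman, \emph{Diophantine Geometry: An Introduction},
Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem{MMSZ}
Y.~Matsuzawa, S.~Meng, T.~Shibata and D.-Q. Zhang, \emph{Non-density of points of
small arithmetic degrees}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{MS}
Y.~Matsuzawa and K.~Sano, \emph{On preimages question}, arXiv:2311.02906.

\bibitem{MeS}
A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical
systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

\bibitem{Pak}
F.~Pakovich, \emph{Polynomial semiconjugacies, decompositions of iterations, and
invariant curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017),
1417--1446.

\bibitem{Voj}
P.~Vojta, \emph{Integral points on subvarieties of semiabelian varieties, I},
Invent. Math. \textbf{126} (1996), 133--181.

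\bibitem{Zh}
X.~Zhong, \emph{Dynamical cancellation of polynomials}, arXiv:2302.01208.

\bibitem{Zh2}
X.~Zhong, \emph{Preimages question for surjective endomorphisms on $(\PP^1)^n$},
New York J. Math. \textbf{31} (2025), 633--649.

\end{thebibliography}

\end{document}
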